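# Short proofs of the Ionin–Mikhailov–Petrov theorems on dimension subrings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ionin, Mikhailov and Petrov proved that $D_{2c-1}(L)=0$ for every metabelian Lie ring $L$ of class at most $c$, where $c\ge2$. They also proved that the dimension series of a Lie ring can have arbitrarily long plateaux. We give short proofs of both theorems. For the first we make the centre divisible, so that products with a central factor vanish in the enveloping algebra. For the second we use a finite graded Lie ring and its Euler derivation. The only result we quote is the Poincaré–Birkhoff–Witt theorem over $\mathbb Z$.

## 1. Introduction

Let $L$ be a Lie ring, that is, a Lie algebra over $\mathbb Z$. Write $\gamma_n(L)$ for its lower central series, $L'=[L,L]$ and $L''=[L',L']$. Brackets are left-normed. Let $U(L)$ be the universal enveloping algebra and $\varpi$ its augmentation ideal. Let $U_r$ be the additive span of the products of at most $r$ elements of $L$. We use the following classical theorem of Lazard and Cartier; see [2, 3].

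**PBW theorem.** *For every Lie ring $L$ and every $r\ge1$, the canonical map $\operatorname{Sym}^r_{\mathbb Z}(L)\to U_r/U_{r-1}$ is an isomorphism. In particular, $L$ embeds in $U(L)$.*

The *dimension subrings* of $L$ are $D_n(L)=L\cap\varpi^n$. We have $\gamma_n(L)\subseteq D_n(L)$, and every homomorphism $L\to M$ maps $D_n(L)$ into $D_n(M)$.

We prove the three main theorems of Ionin, Mikhailov and Petrov [4], keeping their lettering.

**Theorem A.** *For every $c\ge3$ there is a finite metabelian Lie ring $L$ of class $c$ such that*
$$D_{c+1}(L)=\dots=D_{2c-2}(L)\cong\mathbb Z/2,\qquad D_{2c-1}(L)=0 .$$
*In particular, for any $N\ge1$, taking $c=N+3$ and $m=N+4$ gives*
$$D_m(L)=\dots=D_{m+N}(L)\ne D_{m+N+1}(L).$$

**Theorem B.** *For every Lie ring $L$ and all $m,n\ge1$, we have $[D_n(L),D_m(L)]\subseteq\gamma_{n+m}(L)$ and $[D_n(L),L]=\gamma_{n+1}(L)$.*

**Theorem C.** *Let $c\ge2$, and let $L$ be a metabelian Lie ring that is nilpotent of class at most $c$. Then $D_{2c-1}(L)=0$.*

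### Previous work

Bartholdi and Passi [1] showed that $D_n(L)=\gamma_n(L)$ for $n\le3$. They also adapted Rips's group [7] to obtain a Lie ring with $D_4\neq\gamma_4$. For metabelian $L$, Passi and Sicking [6] proved that $2D_n(L)\subseteq\gamma_n(L)$ and $[D_n(L),L]=\gamma_{n+1}(L)$. They also gave metabelian examples with $\gamma_{c+1}=0\neq D_{2c-2}$.

To my knowledge, the only earlier proofs of Theorems A–C are those of [4], where the examples for Theorem A are finitely generated but infinite. The proof of Theorem B there is short. The proofs of Theorems A and C take up most of that paper.

### What is new

**Theorem C.** The proof in [4, §§5–6] constructs an auxiliary central extension $T\to L$ and a retraction of $U(T)$ onto $U_2(T)$. It then follows the kernel of $U(T)\to U(L)$ through this retraction. The error terms, which are products with a central factor, are removed by a second retraction $U_2(T)\to T$. That one is built from a bilinear splitting of the bracket.

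We observe that one may assume that $L$ is torsion with divisible centre. All the error terms are then zero. The extension $T$, the two retractions and the vanishing criterion of [4, §5] become unnecessary. The same argument also gives the theorem of Passi and Sicking (§5).

**Theorem A.** The example in [4, §3] is a quotient of a free metabelian Lie ring. Its analysis uses a Hall basis computation, two results of [6], and a tabulated functional on an enveloping algebra.

We define an example directly by its multiplication table, so the critical element is visibly nonzero. A three-line parity argument puts this element in $D_{2c-2}$. The example is graded, and its Euler derivation determines $D_{c+1}$. Theorem C then ends the plateau.

### Ideas taken from earlier work

- In §2, the ordering of monomials and the count of weights come from [4, §§5–6]. Identity (2) is in [4, §6.2] and, in another form, in [6, Lemma 2.2].
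- Central extensions by $\mathbb Q/\mathbb Z$ are a familiar tool for dimension subgroups; see [5].
- Section 3 is the adjoint-action argument of [1] and [4, §4], extended to arbitrary derivations. I claim no real simplification of Theorem B.
- In §4, the coefficients in (3) are, up to sign, those of [1], which are also used in [4]. Three chains of iterated brackets appear in the examples of [6], which follow a construction of N. Gupta.

## 2. Proof of Theorem C

Suppose that $0\ne z\in D_{2c-1}(L)$.

### Step 1. Making the centre divisible

An expression for $z$ as a sum of products of at least $2c-1$ elements of $L$ follows from finitely many of the defining relations of $U(L)$. So we may assume that $L$ is finitely generated. Being nilpotent, $L$ is then finitely generated as an abelian group, and so $z\notin qL$ for some $q\ge1$. Passing to $L/qL$, we may assume that $L$ is finite.

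Choose an embedding $\theta$ of the centre $Z(L)$ in $E=(\mathbb Q/\mathbb Z)^k$, for some $k$. Regard $E$ as an abelian Lie ring, and form the central product
$$(L\times E)\big/\{(y,-\theta(y)) : y\in Z(L)\}.$$
This Lie ring contains $L$, is metabelian of class at most $c$, and has centre $E$. Replacing $L$ by it, we may assume that

> $L$ is a torsion group, and its centre $Z$ is divisible and of finite index.

Let $t\in Z$ and $y\in L$. Choose $q\ge1$ with $qy=0$, and write $t=qt'$. Then in $U(L)$ we have $yt=ty=t'(qy)=0$. Hence:

$$\text{A product of two or more elements of $L$ is zero if one factor is central.}\tag{1}$$

### Step 2. Standard products

The ideal $A=L'+Z$ is abelian, and $L/A$ is finite. Choose $x_1,\dots,x_m\in L$ whose images generate the summands of a cyclic decomposition of $L/A$, with orders $d_1\mid d_2\mid\dots\mid d_m$. Put $b_i=d_ix_i\in A$. Then

$$[x_j,b_i]\in Z\qquad\text{for } j<i.\tag{2}$$

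Indeed, both $d_ix_i$ and $d_ix_j$ lie in $A$, so for every $y\in L$ the Jacobi identity gives
$$[[x_j,b_i],y]=[[x_j,y],d_ix_i]+[d_ix_j,[x_i,y]]\in[A,A]=0 .$$

A *standard product* of length $h+v$ is an element of $U(L)$ of the form
$$a_1\cdots a_h\,x_{i_1}\cdots x_{i_v},\qquad a_1,\dots,a_h\in A,\quad i_1\le\dots\le i_v .$$
Let $J$ be the additive span of the standard products of length at least $3$. We will show that
$$J\cap U_2=0\qquad\text{and}\qquad\varpi^{2c-1}\subseteq J .$$
Since $z\in\varpi^{2c-1}\cap U_2$, this contradicts $z\neq0$.

### Step 3. Proof that $J\cap U_2=0$

Let $S=\operatorname{Sym}(A)[X_1,\dots,X_m]$, graded so that $A$ and the $X_i$ have degree $1$. As an abelian group, $L$ is the quotient of $A\oplus\bigoplus_i\mathbb ZX_i$ by the elements $d_iX_i-b_i$. Therefore $\operatorname{Sym}(L)=S/I$, where $I$ is the ideal generated by these elements.

Since $A$ is abelian, there is an additive map
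$$\sigma\colon S\to U(L),\qquad a_1\cdots a_hX_{i_1}\cdots X_{i_v}\mapsto a_1\cdots a_hx_{i_1}\cdots x_{i_v}\quad(i_1\le\dots\le i_v).$$

We claim that $\sigma$ vanishes on $I$ in all degrees $\ge3$. Fix $i$, and let $f\in S$ be a monomial of degree at least $2$. Write $\sigma(f)=a\,u\,u'$, where $a$ is the product of the factors from $A$, $u$ is the product of the factors $x_j$ with $j<i$, and $u'$ is the product of the rest. Then
$$\sigma\big((d_iX_i-b_i)f\big)=a\,(ub_i-b_iu)\,u' .$$
By the Leibniz rule, the right side is the sum of the products obtained from $auu'$ by replacing one factor $x_j$ of $u$ with $[x_j,b_i]$. Each of these products has at least two factors, and one factor is central by (2). So each is zero by (1), and the claim follows.

Now suppose that $0\neq w\in J\cap U_2$. Write $w=\sigma(f_3)+\dots+\sigma(f_r)$, with $f_k\in S$ homogeneous of degree $k$ and with $r\ge3$ minimal. Then $\sigma(f_r)\in U_{r-1}$, so $f_r\in I$ by the PBW theorem. By the claim, $\sigma(f_r)=0$. This contradicts $w\ne0$ if $r=3$, and the minimality of $r$ otherwise.

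### Step 4. Proof that $\varpi^{2c-1}\subseteq J$

Let $Y=A\cup\{x_1,\dots,x_m\}$. Call a product $y_1\cdots y_r$ of elements of $Y$ *heavy* if $y_k\in\gamma_{s_k}(L)$ for some integers $s_k\geq1$ with $s_1+\dots+s_r\ge2c-1$. Since $Y$ spans $L$ additively, $\varpi^{2c-1}$ is spanned by heavy products. We show by induction on $r$ that every heavy product lies in $J$.

If $r=1$, the product is zero, because $2c-1\ge c+1$.

If $r=2$, one factor lies in $\gamma_c(L)\subseteq Z$, so the product is zero by (1).

Let $r\ge3$. We have $[y_k,y_{k+1}]\in A\cap\gamma_{s_k+s_{k+1}}(L)$. So interchanging two adjacent factors changes the product by a heavy product with $r-1$ factors, and this lies in $J$ by induction. Modulo $J$ we may therefore put the factors in standard order. The result is a standard product of length $r\ge3$, which lies in $J$. $\qquad\blacksquare$

## 3. Derivations and Theorem B

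**Lemma.** *Let $\delta$ be a derivation of a Lie ring $L$ with $\delta(L)\subseteq\gamma_s(L)$. Then $\delta(D_n(L))\subseteq\gamma_{s+n-1}(L)$ for all $n\ge1$.*

*Proof.* By the Jacobi identity and the derivation rule, the formula
$$(k,y)\cdot x=(0,\;k\,\delta(x)+[y,x]),\qquad x\in L,$$
makes $\mathbb Z\oplus L$ a right $U(L)$-module. For $y_1,\dots,y_r\in L$ we have
$$(1,0)\cdot y_1\cdots y_r=(0,[\delta(y_1),y_2,\dots,y_r]).$$
Thus $(1,0)\cdot\varpi^n\subseteq0\oplus\gamma_{s+n-1}(L)$. For $z\in D_n(L)$, the left side contains $(1,0)\cdot z=(0,\delta(z))$. $\qquad\blacksquare$

*Proof of Theorem B.* Apply the Lemma to $\delta=\operatorname{ad}y$ with $y\in L$ and $s=2$. This gives $[D_n(L),L]\subseteq\gamma_{n+1}(L)$, and equality holds because $\gamma_n(L)\subseteq D_n(L)$. We may now apply the Lemma to $\delta=\operatorname{ad}y$ with $y\in D_n(L)$ and $s=n+1$. This gives $[D_n(L),D_m(L)]\subseteq\gamma_{n+m}(L)$. $\qquad\blacksquare$

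## 4. Proof of Theorem A

### The Lie ring

Fix $c\ge3$, and put $(e_1,e_2,e_3)=(4,16,64)$. Let $A$ be the direct sum of cyclic groups with generators
$$\zeta\ \text{ of order }256,\qquad a_{i,k}\ \text{ of order }e_i\quad(1\le i\le3,\ 1\le k\le c-1).$$
Write $a_i=a_{i,1}$ and $a_{i,0}=(256/e_i)\zeta$. Note that $a_{i,0}$ also has order $e_i$. Define an alternating bracket on $T=A\oplus\mathbb Zx_1\oplus\mathbb Zx_2\oplus\mathbb Zx_3$ by
$$[a_{i,k},x_i]=a_{i,k-1}\ \ (1\le k\le c-1),\qquad[x_1,x_2]=4\zeta,\qquad[x_1,x_3]=2\zeta,\qquad[x_2,x_3]=\zeta ,$$
with all other pairs of generators commuting. Every double bracket of three distinct generators is zero, so the Jacobi identity holds.

Let $L$ be the quotient of $T$ by the relations
$$4x_1=a_2+2a_3,\qquad16x_2=-a_1+4a_3,\qquad64x_3=-2a_1-4a_2 .\tag{3}$$
In $T$, both sides of each relation commute with $A$. The two sides also have the same brackets with $(x_1,x_2,x_3)$, namely
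$$(0,\,16\zeta,\,8\zeta),\qquad(-64\zeta,\,0,\,16\zeta),\qquad(-128\zeta,\,-64\zeta,\,0)$$
for the three relations in turn. So the three relators are central, and the ideal they generate is their additive span. They are linearly independent modulo $A$, so **$A$ embeds in $L$**, and $L$ is finite. In particular, $z=128\zeta$ has order $2$ in $L$.

Since $L'\subseteq A$, the Lie ring $L$ is metabelian. A nonzero left-normed bracket of three or more generators has the form $\pm[a_{i,k},x_i,\dots,x_i]$, with at most $k$ copies of $x_i$. Hence $\gamma_{c+1}(L)=0$. Bracketing $a_{i,c-1}$ repeatedly with $x_i$ shows that
$$a_i\in\gamma_{c-1}(L),\qquad 0\ne a_{i,0}\in\gamma_c(L).$$
So $L$ has class exactly $c$.

### The element $z$ lies in $D_{2c-2}(L)$

We compute in $U(L)$ modulo $\varpi^{2c-2}$. Every product $a_ia_j$ is congruent to $0$, because $a_i,a_j\in\gamma_{c-1}(L)$. By (3), the class of $x_ia_j$ is therefore killed by $e_i$. It is also killed by $e_j$, since $e_ja_j=0$. Thus
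$$\min(e_i,e_j)\,x_ia_j\equiv0 .\tag{4}$$

Put $w_1=2x_1a_1$, $w_2=8x_2a_2$ and $w_3=32x_3a_3$, so that $2w_i\equiv0$. In the following identities, substitute (3) for the terms in parentheses. All the resulting terms $x_ia_j$ with $i\ne j$ disappear by (4):
$$\begin{aligned}
z&=32[x_1,x_2]&&=2x_1(16x_2)-8x_2(4x_1)&&\equiv-w_1-w_2,\\
z&=64[x_1,x_3]&&=x_1(64x_3)-16x_3(4x_1)&&\equiv-w_1-w_3,\\
z&=128[x_2,x_3]&&=2x_2(64x_3)-8x_3(16x_2)&&\equiv-w_2-w_3 .
\end{aligned}$$
Adding the three lines gives $z=3z\equiv-2(w_1+w_2+w_3)\equiv0$.

### The subring $D_{c+1}(L)$ is contained in $\langle z\rangle$

Set
$$\deg\zeta=2,\qquad\deg x_i=1,\qquad\deg a_{i,k}=2-k .$$
The brackets respect these degrees, and the relators in (3) are homogeneous of degree $1$. So $L$ is a $\mathbb Z$-graded Lie ring. It therefore has the Euler derivation $\delta$, which is multiplication by $d$ in degree $d$.

Let $y\in D_{c+1}(L)$, and let $y_d$ be its component of degree $d$. Since $\gamma_{c+1}(L)=0$, the Lemma with $s=1$ shows that *every derivation of $L$ kills $y$*.

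From $\delta(y)=0$ we get $y_1=0$ and $2y_2=0$. As $y_2\in\langle\zeta\rangle$, this means that $y_2\in\langle z\rangle$.

The remaining components have the form $y_{2-k}=\sum_in_ia_{i,k}$ with $2\le k\le c-1$. From $[y,x_i]=0$ we get $n_ia_{i,k-1}=0$, so $e_i\mid n_i$ for each $i$. These components are therefore zero, and $y\in\langle z\rangle$.

### Conclusion

We have shown that
$$\langle z\rangle\subseteq D_{2c-2}(L)\subseteq\dots\subseteq D_{c+1}(L)\subseteq\langle z\rangle\cong\mathbb Z/2 .$$
Finally, $D_{2c-1}(L)=0$ by Theorem C. $\qquad\blacksquare$

## 5. Consequences

**Corollaries D and E of [4].** Let $L$ be any Lie ring and let $c\ge2$. As in [4], applying Theorem C to $L/(\gamma_{c+1}(L)+L'')$ gives
$$D_{2c-1}(L)\subseteq\gamma_{c+1}(L)+L''.$$
Since $L''\subseteq\gamma_4(L)$, the case $c=3$ reads $D_5(L)\subseteq\gamma_4(L)$. If $L$ is metabelian, intersecting over all $c$ gives $\bigcap_nD_n(L)=\bigcap_n\gamma_n(L)$.

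**The theorem of Passi and Sicking.** Section 2 also proves that $2D_n(L)\subseteq\gamma_n(L)$ for every metabelian $L$. We may assume that $\gamma_n(L)=0$. Suppose that $z\in D_n(L)$ and $2z\neq0$. Carry out Steps 1–3, choosing $q$ in Step 1 so that $2z\notin qL$.

Let $Q\subseteq U_2$ be the span of the products $yy'$ with $y\in\gamma_s(L)$, $y'\in\gamma_t(L)$ and $s+t\ge n$. The induction of Step 4, with $n$ in place of $2c-1$ and $Q+J$ in place of $J$, gives $\varpi^n\subseteq Q+J$. Since $J\cap U_2=0$, it follows that $z\in Q$.

As in [6], apply the antipode, which is the anti-automorphism of $U(L)$ acting as $-1$ on $L$. It fixes $Q$ pointwise, because $[y,y']\in\gamma_n(L)=0$. Hence $z=-z$, a contradiction.
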